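\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{SettingNotation}[Theorem]{Setting and Notation}

\begin{document}

\title[Greedy bases and nullity profiles]{Initial degrees of symbolic powers of matroid ideals via greedy bases and nullity profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale, Fouli, Kumar, and Toh\v{a}neanu computed the initial degree of each symbolic power of the Stanley-Reisner ideal of a matroid from its generalized Hamming weights. They showed that the answer takes a particular closed form exactly when the weights of the matroid and those of its dual are subadditive. We give a short, self-contained proof of their theorem, including the description of the symbolic Rees algebra on which it rests. A single greedy basis decides whether a monomial lies in a symbolic power. The two subadditivity conditions then turn out to be the two halves of one periodic inequality, and matroid duality exchanges the halves by a change of sign.
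\end{abstract}

\maketitle

\section{Introduction}

Few ideals have symbolic powers that can be described explicitly. For a monomial ideal the symbolic Rees algebra is finitely generated~\cite{HHT}, but its generators may be hard to find. Stanley-Reisner ideals of matroids are unusually tractable. By theorems of Minh-Trung~\cite{MT} and Varbaro~\cite{Var}, they are the only Stanley-Reisner ideals all of whose symbolic powers are Cohen-Macaulay. Moreover, their symbolic Rees algebras are generated by squarefree monomials, as was shown independently by Mantero and Nguyen~\cite[Theorem~3.7]{MN} and by DiPasquale, Fouli, Kumar, and Toh\v{a}neanu~\cite[Theorem~5.8]{DFKT}.

The main theorem of the latter paper, \cite[Theorem~5.9]{DFKT}, links these ideals to coding theory. Let $M$ be a matroid of rank $k$ on $n$ elements, with Stanley-Reisner ideal $I$ and generalized Hamming weights $d_1,\dots,d_{n-k}$. Parts (a)--(d) of that theorem express the initial degrees $\alpha(I^{(s)})$ and the Waldschmidt constant of $I$ through the weights. Part (e) says, for $M$ without loops or coloops, that the formula
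\[
\alpha\bigl(I^{(q(n-k)+r)}\bigr)=qn+d_r\qquad(q\ge0,\ 1\le r\le n-k)
\]
holds exactly when the weights of both $M$ and $M^*$ are subadditive. In this paper we give a simpler proof of all five parts (Theorems~\ref{thm:initial} and~\ref{thm:dual}) and of the generation theorem behind them (Theorem~\ref{thm:rees}). We use only the standard facts recalled in Section~\ref{sec:prelim}.

In~\cite{DFKT}, generation is proved by an induction based on Brualdi's bijective basis exchange theorem. The shortest earlier proof that we know is that of~\cite{MN}, which removes the support of a minimal generator and inducts with the help of an auxiliary exchange property. Like~\cite{MN}, we factor a monomial along a chain of sets. We then choose one basis that is optimal for the entire chain, which gives an exact membership test with no induction on the monomial (Lemma~\ref{lem:greedy}). This choice is the classical greedy algorithm of Rado and Edmonds~\cite{Rado,Edm}, and the resulting formula is the familiar evaluation of the Lov\'asz extension on level sets~\cite{Lov}.

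The larger saving is in part (e). Its proof in~\cite[Section~4.2]{DFKT} passes through reflected sequences, a formula for the gaps of a sequence, two lemmas that transfer inequalities across these operations, and a further induction. We work with the largest nullity $\nu_M(j)$ of a $j$-element set, extended to all $j\in\ZZ$. Duality then reads
\[
\nu_{M^*}(j)=j+\nu_M(-j),
\]
and so superadditivity on $\ZZ$ is visibly a self-dual condition. One lemma (Lemma~\ref{lem:super}) connects this condition to initial degrees. On $\{0,\dots,n\}$, the function $\nu_M$ is the matroid version of Forney's dimension/length profile~\cite{For}. Its inverse relation to the weights, and its use in proving Wei's duality theorem~\cite{Wei}, are well known; see~\cite{For,XKH}. A related passage between counting inequalities and position inequalities occurs for prefix normal words~\cite[Proposition~1]{FL}. Our contribution is to extend the profile periodically and to apply it to symbolic powers.

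Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:greedy} proves the generation theorem and parts (a)--(d), and Section~\ref{sec:dual} proves part (e). Section~\ref{sec:remarks} contains two remarks that the proofs do not need.

\section{Preliminaries on matroids and ideals}\label{sec:prelim}

\begin{SettingNotation}
Throughout, $M$ is a matroid of rank $k$ on a set $E$ of size $n$, where $0<k<n$. We put $c=n-k$ and $[c]=\{1,\dots,c\}$. The dual matroid is $M^*$, and $S=\LL[x_e:e\in E]$ is a polynomial ring over a field. For $U\subseteq E$, write $x^U=\prod_{e\in U}x_e$.
\end{SettingNotation}

\subsection{Matroids and their weights}
The \emph{nullity} of $U\subseteq E$ is $n_M(U)=|U|-\rk_M(U)$. We need three textbook facts~\cite[Chapters~1 and~2]{Oxley}.
\begin{enumerate}[label=(M\arabic*)]
\item Any independent subset of $U$ extends to an independent subset of $U$ of size $\rk_M(U)$.
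\item Deleting $e$ from $U$ lowers the nullity by one if $e$ lies on a circuit contained in $U$, and leaves it unchanged otherwise.
\item $n_M(U)=c-\rk_{M^*}(E\setminus U)$.
\end{enumerate}
For $r\in[c]$, the $r$-th \emph{generalized Hamming weight} of $M$ (see~\cite{Wei,JV}) is
\[
d_r=d_r(M)=\min\{|U|:n_M(U)=r\}=\min\{|U|:n_M(U)\ge r\}.
\]
The two minima agree by (M2), which also shows that $d_c=n$ when $M$ has no coloops. By (M3),
\begin{equation}\label{eq:flats}
d_r=n-f^{\max}_{c-r}(M^*),
\end{equation}
where $f_j^{\max}(M^*)$ is the largest size of a flat of rank $j$ in $M^*$. The \emph{elongation} $M^{(r)}$ is the matroid on $E$ whose dependent sets are the sets $U$ with $n_M(U)\ge r$.

\begin{Definition}[{\cite[Section~4]{DFKT}}]
The term $d_r$ is \emph{subadditive} if $d_r\le d_{r_1}+\dots+d_{r_t}$ for each partition $r=r_1+\dots+r_t$ into $t\ge2$ positive parts. It is \emph{strictly subadditive} if all these inequalities are strict. The weights of $M$ are \emph{subadditive} if every term is, and \emph{cosubadditive} if the weights of $M^*$ are subadditive.
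\end{Definition}

In~\cite{DFKT}, cosubadditivity is phrased through the Wei dual of a sequence. Remark~\ref{rem:wei} checks that the two phrasings agree.

\subsection{Symbolic powers}
Let $I=I_{\Delta(M)}=\langle x^U:U\text{ is dependent in }M\rangle$ be the Stanley-Reisner ideal of $M$. Its minimal primes are the ideals $\langle x_e:e\notin B\rangle$ with $B$ a basis of $M$, and $I^{(s)}$ is the intersection of their $s$-th powers. Thus
\begin{equation}\label{eq:member}
\prod_{e\in E}x_e^{a_e}\in I^{(s)}\quad\Longleftrightarrow\quad\sum_{e\notin B}a_e\ge s\ \text{ for every basis $B$ of $M$}.
\end{equation}
The \emph{symbolic Rees algebra} is $\cR_s(I)=\bigoplus_{i\ge0}I^{(i)}T^i\subseteq S[T]$.

Write $\alpha(J)$ for the least degree of a nonzero form in a homogeneous ideal $J$, and set $\alpha_s=\alpha(I^{(s)})$, so that $\alpha_0=0$. Since $I^{(s)}I^{(t)}\subseteq I^{(s+t)}$, we have $\alpha_{s+t}\le\alpha_s+\alpha_t$. Also $\alpha_s<\alpha_{s+1}$, because dividing a monomial of $I^{(s+1)}$ by one of its variables gives a monomial of $I^{(s)}$. The \emph{Waldschmidt constant} is $\widehat\alpha(I)=\lim_{s\to\infty}\alpha_s/s=\inf_{s\ge1}\alpha_s/s$.

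Finally, for $r\in[c]$ let
\[
J_r=I_{\Delta(M^{(r)})}=\langle x^U:n_M(U)\ge r\rangle.
\]

\section{Greedy bases and the symbolic Rees algebra}\label{sec:greedy}

In this section we describe the symbolic powers of $I$ and read off their initial degrees. Loops and coloops are allowed. Every monomial $\prod_e x_e^{a_e}$ can be written as $x^{U_1}\cdots x^{U_t}$ for a chain $U_1\subseteq\dots\subseteq U_t$: take $t=\max_e a_e$ and $U_i=\{e:a_e>t-i\}$. The following test therefore applies to all monomials.

\begin{Lemma}\label{lem:greedy}
If $U_1\subseteq\dots\subseteq U_t\subseteq E$, then
\[
x^{U_1}\cdots x^{U_t}\in I^{(s)}\quad\Longleftrightarrow\quad n_M(U_1)+\dots+n_M(U_t)\ge s.
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:member}, the left side says that $\sum_i|U_i\setminus B|\ge s$ for every basis $B$. We always have $|U_i\setminus B|\ge n_M(U_i)$, since $U_i\cap B$ is independent. Choose a maximal independent subset of $U_1$, extend it to one of $U_2$, and so on, ending with a basis $B$ of $M$. By (M1), this basis gives equality for all $i$ at once.
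\end{proof}

\begin{Theorem}[{\cite[Theorem~5.8]{DFKT}; see also \cite[Theorem~3.7]{MN}}]\label{thm:rees}
For $r\in[c]$, the squarefree monomials of $I^{(r)}$ generate $J_r$. For every $s\ge1$,
\begin{equation}\label{eq:sum}
I^{(s)}=\sum J_{r_1}\cdots J_{r_t},
\end{equation}
where the sum runs over the partitions $s=r_1+\dots+r_t$ with parts in $[c]$. Hence $\cR_s(I)$ is generated as an $S$-algebra by
\[
\{x^CT^r: r\in[c],\ C\text{ a circuit of }M^{(r)}\}
=\{x^{E\setminus F}T^{c-\rk_{M^*}(F)}:F\ne E\text{ a flat of }M^*\}.
\]
\end{Theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:greedy} with $t=1$, and it gives the inclusion $\supseteq$ in~\eqref{eq:sum}. Conversely, write a monomial of $I^{(s)}$ as $x^{U_1}\cdots x^{U_t}$ for a chain. By the lemma, there are integers $0\le r_i\le n_M(U_i)\le c$ with sum $s$. Then $x^{U_i}\in J_{r_i}$ whenever $r_i>0$, which proves~\eqref{eq:sum}.

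The ideal $J_r$ is generated by the $x^C$ with $C$ a circuit of $M^{(r)}$, that is, a minimal set of nullity at least $r$. By (M3), the complements of these sets are the maximal sets of rank at most $c-r$ in $M^*$, which are its flats of rank $c-r$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~5.9(a)--(d)]{DFKT}}]\label{thm:initial}
The following statements hold.
\begin{enumerate}
\item For $r\in[c]$, we have $d_r=\alpha(I_{\Delta(M^{(r)})})\ge\alpha(I^{(r)})$.
\item For $r\in[c]$, we have $\alpha(I^{(r)})=d_r$ if and only if the term $d_r$ is subadditive.
\item The Waldschmidt constant is
\[
\widehat\alpha(I)=\min_{r\in[c]}\frac{d_r}{r}=\min_{0\le j<c}\frac{n-f_j^{\max}(M^*)}{c-j}.
\]
\item For every $s\ge1$,
\[
\alpha(I^{(s)})=\min\Bigl\{\sum_{r=1}^c b_rd_r:\ b_r\in\ZZ_{\ge0},\ \sum_{r=1}^c rb_r=s\Bigr\}.
\]
The minimum is attained with $b_r=0$ for each $r$ such that $d_r$ is not strictly subadditive.
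\end{enumerate}
\end{Theorem}

\begin{proof}
By definition, $\alpha(J_r)=d_r$. Taking initial degrees in~\eqref{eq:sum} gives
\begin{equation}\label{eq:min}
\alpha_s=\min\{d_{r_1}+\dots+d_{r_t}:\ r_1+\dots+r_t=s,\ r_i\in[c]\}.
\end{equation}
This proves (a), (b), and the formula in (d). Among the minimizing partitions, take one with the most parts. Each of its terms $d_{r_i}$ is strictly subadditive, since otherwise $r_i$ could be split without increasing the sum. This finishes (d).

Let $\mu=\min_r d_r/r$. By~\eqref{eq:min} we have $\alpha_s\ge\mu s$ for all $s$, with equality when $s\in[c]$ satisfies $d_s/s=\mu$. So $\widehat\alpha(I)=\mu$, and~\eqref{eq:flats} gives the second expression in (c).
\end{proof}

\section{Subadditivity and duality via the nullity profile}\label{sec:dual}

In this section we assume that $M$ has no loops or coloops, which is the standing convention of~\cite[Remark~2.6]{DFKT}. Thus $d_c(M)=d_k(M^*)=n$. The proposed values for the initial degrees are $D_0=0$ and
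\[
D_{qc+r}=qd_c+d_r=qn+d_r\qquad(q\ge0,\ r\in[c]).
\]
By~\eqref{eq:min}, $\alpha_s\le D_s$ for every $s\ge0$. We decide when equality holds by inverting the sequence $D_s$.

\begin{Definition}
For $0\le j\le n$, let $\nu_M(j)=\max\{n_M(U):|U|=j\}$. These values increase weakly from $0$ to $c$. The \emph{nullity profile} $\nu=\nu_M\colon\ZZ\to\ZZ$ is their unique extension satisfying $\nu(j+n)=\nu(j)+c$. It is nondecreasing.
\end{Definition}

\begin{Lemma}\label{lem:profile}
The nullity profile has the following properties.
\begin{enumerate}
\item For integers $s,j\ge0$, we have $D_s\le j$ if and only if $s\le\nu(j)$.
\item For every $j\in\ZZ$, we have $\nu_{M^*}(j)=j+\nu_M(-j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The case $s=0$ is trivial. For $r\in[c]$, the least integer $j$ with $\nu(j)\ge r$ is $d_r$, by definition. Hence the least $j$ with $\nu(j)\ge qc+r$ is $qn+d_r$.

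(b) If $|U|=j$, then $n_{M^*}(U)=j-c+n_M(E\setminus U)$ by (M3). Maximizing over $U$ gives
\[
\nu_{M^*}(j)=j-c+\nu_M(n-j)=j+\nu_M(-j)\qquad(0\le j\le n).
\]
Both outer expressions grow by $k$ when $j$ grows by $n$, so they agree on $\ZZ$.
\end{proof}

\begin{Lemma}\label{lem:super}
Let $N=n$ or $N=\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\nu(i)+\nu(j)\le\nu(i+j)$ for all $i,j\ge0$ with $i+j\le N$.
\item $\alpha_s=D_s$ for all $s\ge0$ with $D_s\le N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use Lemma~\ref{lem:profile}(a) throughout. Assume (1), and let $D_s\le N$. By~\eqref{eq:min}, write $\alpha_s=\sum_i d_{r_i}$ with $\sum_i r_i=s$. Since $\alpha_s\le D_s\le N$, we get $\nu(\alpha_s)\ge\sum_i\nu(d_{r_i})\ge s$. Therefore $D_s\le\alpha_s$, and (2) follows.

Assume (2). Let $i,j\ge0$ with $i+j\le N$, and put $s=\nu(i)+\nu(j)$. Then
\[
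\alpha_s\le\alpha_{\nu(i)}+\alpha_{\nu(j)}\le D_{\nu(i)}+D_{\nu(j)}\le i+j.
\]
If $N=n$, then $\alpha_s\le n=\alpha_c$, which forces $s\le c$ because the initial degrees increase strictly. So $D_s\le N$ for either value of $N$. Now (2) gives $D_s=\alpha_s\le i+j$, that is, $s\le\nu(i+j)$.
\end{proof}

For $N=n$, condition (2) says that $\alpha_r=d_r$ for all $r\in[c]$. By Theorem~\ref{thm:initial}(b), this means that the weights of $M$ are subadditive.

\begin{Theorem}[{\cite[Theorem~5.9(e)]{DFKT}}]\label{thm:dual}
For a matroid $M$ without loops or coloops, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The weights of $M$ are subadditive and cosubadditive.
\item $\alpha\bigl(I_{\Delta(M)}^{(q(n-k)+r)}\bigr)=qd_{n-k}(M)+d_r(M)$ for all $q\ge0$ and $r\in[n-k]$.
\item $\alpha\bigl(I_{\Delta(M^*)}^{(qk+r)}\bigr)=qd_k(M^*)+d_r(M^*)$ for all $q\ge0$ and $r\in[k]$.
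\end{enumerate}
When they hold,
\[
\widehat\alpha(I_{\Delta(M)})=\frac{n}{n-k},\qquad
\widehat\alpha(I_{\Delta(M^*)})=\frac nk,\qquad
\frac1{\widehat\alpha(I_{\Delta(M)})}+\frac1{\widehat\alpha(I_{\Delta(M^*)})}=1.
\]
\end{Theorem}

\begin{proof}
Put $\delta_M(i,j)=\nu_M(i+j)-\nu_M(i)-\nu_M(j)$. This function has period $n$ in each variable, and Lemma~\ref{lem:profile}(b) gives
\[
\delta_{M^*}(i,j)=\delta_M(-i,-j).
\]
Consider the triangle $P=\{(i,j)\in\ZZ^2:i,j\ge0,\ i+j\le n\}$. Applying Lemma~\ref{lem:super} with $N=n$ to $M$ and to $M^*$, we find that (i) holds exactly when $\delta_M\ge0$ on $P$ and on $-P$.

These two triangles cover $\ZZ^2$ modulo $n$: if $0\le i,j<n$ and $i+j>n$, then $(i-n,j-n)\in-P$. So (i) holds exactly when $\delta_M\ge0$ everywhere. By periodicity and Lemma~\ref{lem:super} with $N=\infty$, this is equivalent to (ii). Condition (i) is symmetric in $M$ and $M^*$, so it is also equivalent to (iii).

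Finally, (ii) and (iii) give $\alpha(I_{\Delta(M)}^{(qc)})=qn=\alpha(I_{\Delta(M^*)}^{(qk)})$ for all $q\ge1$. The Waldschmidt constants follow.
\end{proof}

\begin{Remark}\label{rem:wei}
By Lemma~\ref{lem:profile}(a), the weights of $M$ are the $j\in[n]$ with $\nu_M(j)>\nu_M(j-1)$. By Lemma~\ref{lem:profile}(b), the nonnegative integers
\[
\nu_{M^*}(j)-\nu_{M^*}(j-1)\qquad\text{and}\qquad\nu_M(n+1-j)-\nu_M(n-j)
\]
add up to $1$. The weights of $M^*$ therefore form the set $[n]\setminus\{n+1-d_r:r\in[c]\}$. This is Wei duality~\cite{Wei,BJMS}, and this set, in increasing order, is the Wei dual of~\cite[Definition~4.9]{DFKT}.
\end{Remark}

\section{Concluding remarks}\label{sec:remarks}

\begin{Remark}
Mantero and Nguyen~\cite[Theorem~3.7]{MN} also identify the \emph{minimal} generators of $I^{(s)}$. Lemma~\ref{lem:greedy} recovers this refinement. Take a chain of nonempty sets $U_1\subseteq\dots\subseteq U_t$. Dividing $x^{U_1}\cdots x^{U_t}$ by $x_e$ deletes $e$ from the first set $U_i$ that contains it, and leaves a chain. By (M2), the total nullity drops by one if $e$ lies on a circuit in that set, and is unchanged otherwise. Hence the product is a minimal generator of $I^{(s)}$ exactly when $\sum_i n_M(U_i)=s$ and each $U_i$ is a union of circuits. By the case $t=1$, the last condition says that each $x^{U_i}$ is a minimal generator of $I^{(n_M(U_i))}$.
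\end{Remark}

\begin{Remark}
In~\cite[Question~9.2]{DFKT} it is asked whether the reciprocal identity in Theorem~\ref{thm:dual} can hold without condition (i). It can. Let $M$ be the direct sum of the uniform matroid of rank one on two elements and the uniform matroid of rank three on six elements. Then $M$ is self-dual, with weights $2,5,6,8$. Both Waldschmidt constants equal $2$ by Theorem~\ref{thm:initial}(c), although $d_2>2d_1$.
\end{Remark}

\end{document}
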